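\documentclass[11pt]{amsart}

\usepackage{amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\Hyp}{\mathbb{H}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\title[Closed hypersurfaces in congruence two 4-manifolds]{Closed totally geodesic hypersurfaces do not embed in integral congruence two hyperbolic 4-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elementary proof of the theorem of Chu and Reid that the $22$ orientable Ratcliffe--Tschantz manifolds contain no closed embedded orientable totally geodesic $3$-manifold. The proof treats all $1171$ manifolds of the census, and their orientation covers, at once.
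\end{abstract}

\maketitle

\section{Introduction}

Let $W$ be a cusped arithmetic hyperbolic $4$-manifold. Chu and Reid \cite{CR1} showed that infinitely many closed hyperbolic $3$-manifolds admit totally geodesic immersions into $W$. They conjectured that, when $W$ is orientable and of minimal volume, no orientable one is embedded.

Their evidence comes from the $1171$ \emph{integral congruence two} hyperbolic $4$-manifolds of Ratcliffe and Tschantz \cite{RT}, all of which have Euler characteristic $1$. The main theorem of their paper, \cite[Theorem 1.2]{CR1}, confirms the conjecture for the $22$ orientable members of this census. The purpose of this note is to give a simpler proof, which yields the following stronger statement.

\begin{theorem}\label{main}
Let $W$ be any of the $1171$ integral congruence two hyperbolic $4$-manifolds, or the orientation double cover of a non-orientable one. Then $W$ contains no closed embedded totally geodesic $3$-manifold, orientable or not.
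\end{theorem}

The double covers include Ivan\v{s}i\'c's complement of five tori in $S^4$ \cite{I} and the other link complements of \cite{IRT}. Thus Theorem \ref{main} also contains the non-existence statement of \cite[Theorem 1.3]{CR1} (see Remark \ref{cusped}) and the main result of the sequel \cite{CR2}.

The proof in \cite{CR1} identifies the orientable cross-sections of the $24$-cell manifolds with three link complements in $S^3$. It excludes closed embedded totally geodesic surfaces from these using work of Lozano, Oertel, Hatcher--Thurston and Wu, and then goes through the first Betti numbers in the census. The link complements in $S^4$ require in addition Basmajian's collar theorem and the minimality of the volume of the Weeks manifold, and in \cite{CR2} computations in the Picard group.

We use none of this. We show that, in a suitable upper half-space model, a closed totally geodesic hypersurface of $W$ always lifts to a hemisphere of radius at least $\sqrt7$, while $\pi_1(W)$ contains a translation of length $4$. Since $4<2\sqrt7$, the hemisphere crosses its translate.

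That a short translation prevents a large hemisphere from projecting to an embedded hypersurface is a folklore observation, recorded by Jung and Reid in \cite[\S2.1]{JR}. The closest precedent for our argument is \cite[Lemma 4.2]{CR2}. There this observation is combined with the Maclachlan--Reid classification of circles to treat surfaces in a congruence cover of the Picard orbifold, and one class of circles remains for further analysis. We work directly in dimension $4$, where no exceptional case arises, and we need no classification. Instead we take a highest lift and try to raise it by an inversion, as in the classical reduction theory of the modular and Picard groups (see \cite{Fo}). What makes this succeed is an elementary fact about $\Z^3$, Lemma \ref{lattice}.

\section{Some background}

\subsection{The manifolds of Ratcliffe and Tschantz}

Let $J(x)=x_0^2+x_1^2+x_2^2+x_3^2-x_4^2$, with bilinear form $\ip{\cdot}{\cdot}$, and let $\Hyp^4=\{x: J(x)=-1,\ x_4>0\}$. Write $\Gamma$ for the group of integer matrices preserving $J$ and $\Hyp^4$, and $\Gamma(m)\triangleleft\Gamma$ for the kernel of reduction modulo $m$.

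All that we need from \cite[\S4]{RT} is the form of the construction: \emph{each manifold in the census is $\Hyp^4/\Delta$, where $\Delta$ is the kernel of a homomorphism from $\Gamma(2)$ onto $(\Z/2\Z)^4$.} (The code of the manifold lists the images of the generating reflections. This description is also the starting point of \cite{CR1,CR2}.) Consequently
\begin{equation}\label{squares}
g^2\in\Delta\quad\text{for every } g\in\Gamma(2).
\end{equation}
Squares preserve orientation, so \eqref{squares} holds for the orientation-preserving subgroup of $\Delta$ as well.

\subsection{A translation and some inversions}\label{elements}

We identify the upper half-space $\{(z,t):z\in\R^3,\ t>0\}$ with $\Hyp^4$ by the usual isometry
\[
(z,t)\longmapsto x=\frac1{2t}\bigl(|z|^2+t^2-1,\ 2z,\ |z|^2+t^2+1\bigr),
\]
and call $t=1/(x_4-x_0)$ the \emph{height} of $x$. Let $v=(v_0,p,v_4)$ with $p\in\R^3$ and $J(v)>0$, and put $k=v_4-v_0$. Substitution shows that the hyperplane $v^\perp$ has equation
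\begin{equation}\label{hyperplane}
z\cdot p=v_0\quad\text{if } k=0,\qquad\quad |z-p/k|^2+t^2=J(v)/k^2\quad\text{if } k\neq0 .
\end{equation}
The reflection in $v^\perp$ is $x\mapsto x-2\ip{x}{v}v/J(v)$. For $v\in\Z^5$, it lies in $\Gamma(2)$ if $J(v)=1$, and in $\Gamma$ if $J(v)=2$. Call a point $p\in\Z^3$ \emph{odd} if $p_1+p_2+p_3$ is odd.

\begin{lemma}\label{moves}
\begin{enumerate}
\item The translation $T(z,t)=(z+(2,0,0),t)$ lies in $\Gamma(2)$.
\item For each odd point $p$, the inversion $\sigma_p$ in the hemisphere with centre $p$ and radius $\sqrt2$ lies in $\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), $T$ is the product of the reflections in $z_1=0$ and $z_1=1$. These correspond to the vectors $(0,1,0,0,0)$ and $(1,1,0,0,1)$, which have $J=1$. For (2), the vector $v=\bigl(\frac{|p|^2-3}{2},\,p,\,\frac{|p|^2-1}{2}\bigr)$ is integral, and has $J(v)=2$ and $k=1$.
\end{proof}

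\section{Large hemispheres from closed hypersurfaces}

This section proves the following.

\begin{prop}\label{large}
Let $H\subset\Hyp^4$ be a hyperplane on which some subgroup of $\Gamma$ acts cocompactly. Then there is $\gamma\in\Gamma$ such that $\gamma H$ is a hemisphere of radius at least $\sqrt7$.
\end{prop}

We first show that a small sphere always passes near an odd point.

\begin{lemma}\label{lattice}
If $c\in\R^3$ and $0<r<\sqrt7$, then some odd point $p$ satisfies
\[
r^2-2<|p-c|^2<r^2+2 .
\]
\end{lemma}

\begin{proof}
Round $c_1$ and $c_2$ to the nearest integers, and $c_3$ to the nearest integer of the appropriate parity. This gives an odd point whose squared distance from $c$ is at most $\frac14+\frac14+1<2$. So the finite set of odd points $p$ with $|p-c|^2<r^2+2$ is non-empty. Choose $p$ in this set as far from $c$ as possible, and put $y=p-c$.

Suppose that $|y|^2\le r^2-2$. Then $|y|^2<5=0^2+1^2+2^2$, so two of the numbers $|y_1|,|y_2|,|y_3|$ differ by less than $1$. Hence $|y\cdot\alpha|<1$ for some $\alpha=\pm e_i\pm e_j$ with $i\ne j$, where $e_1,e_2,e_3$ is the standard basis. The point $p+\alpha$ is odd, and $|y+\alpha|^2=|y|^2+2+2\,y\cdot\alpha$ gives
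\[
|y|^2<|y+\alpha|^2<|y|^2+4\le r^2+2 .
\]
This contradicts the choice of $p$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{large}]
By hypothesis $\Gamma H=\Gamma C$ for some compact $C\subset H$. We first check that the height attains a maximum on this set. Let $u=(1,0,0,0,1)$. For $x\in C$ and $\gamma\in\Gamma$, the height of $\gamma x$ is the reciprocal of $-\ip{x}{w}$, where $w=\gamma^{-1}u$ is an integer vector with $J(w)=0$ and $w_4>0$. By the Cauchy--Schwarz inequality,
\[
-\ip{x}{w}\ \ge\ \Bigl(x_4-\sqrt{x_4^2-1}\Bigr)w_4\ \ge\ \varepsilon w_4,
\]
with $\varepsilon>0$ depending only on $C$. So only finitely many $w$ produce heights above any given positive number, and since $C$ is compact there is a maximal height $r$.

Let $\gamma H$ contain a point of height $r$. It has no higher point, so it is a hemisphere of radius $r$, with centre $c$ say. Suppose that $r<\sqrt7$. Take $p$ as in Lemma \ref{lattice} and put $d=|p-c|$, so that $|d^2-r^2|<2$. On a line through $p$ and $c$, the inversion $\sigma_p$ sends the points at signed distance $d\pm r$ from $p$ to those at signed distance $2/(d\pm r)$. Thus $\sigma_p\gamma H$ is a vertical hyperplane if $d=r$, and otherwise it is a hemisphere of radius
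\[
\frac{2r}{|d^2-r^2|}>r .
\]
In both cases it has points of height greater than $r$. Since $\sigma_p\gamma\in\Gamma$ by Lemma \ref{moves}(2), this is a contradiction.
\end{proof}

\section{Proof of Theorem \ref{main}}

Write $W=\Hyp^4/\Delta$, where $\Delta<\Gamma$ satisfies \eqref{squares}, and suppose that $M\subset W$ is a closed embedded totally geodesic $3$-manifold. The preimage of $M$ in $\Hyp^4$ is a $\Delta$-invariant union of pairwise disjoint hyperplanes. Let $H$ be one of them. Its stabilizer in $\Delta$ acts cocompactly on it, so by Proposition \ref{large} some $\gamma H$, with $\gamma\in\Gamma$, is a hemisphere of radius at least $\sqrt7>2$.

Since $T^2$ is a translation of length $4$, the hemispheres $\gamma H$ and $T^2\gamma H$ are distinct and intersect. The same is therefore true of $H$ and $\delta H$, where
\[
\delta=\gamma^{-1}T^2\gamma=(\gamma^{-1}T\gamma)^2 .
\]
Now $\gamma^{-1}T\gamma\in\Gamma(2)$, by Lemma \ref{moves}(1) and the normality of $\Gamma(2)$ in $\Gamma$. Hence $\delta\in\Delta$ by \eqref{squares}, contradicting the disjointness of the lifts of $M$. \qed

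\medskip

We close with three remarks, none of which is needed above.

\begin{rem}
The group $\Gamma(4)$ satisfies \eqref{squares}, so the proof applies to $\Hyp^4/\Gamma(4)$. The level cannot be raised. Let $v=(2,1,1,1,0)$, so that $J(v)=7$. On $v^\perp$ the form $J$ is equivalent over $\Q$ to $7(a^2+b^2+c^2)-d^2$. This is anisotropic, so $v^\perp$ has cocompact stabilizer in every $\Gamma(m)$ by \cite{BHC}. By \eqref{hyperplane}, the hemispheres in its $\Gamma$-orbit have radius at most $\sqrt7$, so Proposition \ref{large} is sharp.

Now argue as in \cite[Theorem 1.3]{JR}. If $\gamma\in\Gamma(m)$ and $\gamma v=v+mw$, then $2\ip{v}{w}=-mJ(w)$. Hence $7-\ip{v}{\gamma v}=m^2J(w)/2$, and $J(w)$ is even when $m$ is odd. For $m\ge5$ this number cannot lie in the interval $(0,14)$, so $v^\perp$ and $\gamma v^\perp$ do not cross. Thus $\Hyp^4/\Gamma(m)$ contains a closed embedded totally geodesic $3$-manifold for every $m\geq5$.
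\end{rem}

\begin{rem}
The conclusion of Theorem \ref{main} also holds for \emph{every} manifold $\Hyp^4/\Delta$ of Euler characteristic $1$ with $\Delta<\Gamma$. Such a $\Delta$ has index $120\cdot16=1920$ in $\Gamma$ \cite{RT}. By \eqref{hyperplane}, $\Gamma$ contains the reflections in the faces of the tetrahedron $0\le z_3\le z_2\le z_1\le 1-z_2$, which has volume $1/24$. So for each $\gamma\in\Gamma$, the stabilizer of $\infty$ in $\gamma\Delta\gamma^{-1}$ acts freely on $\R^3$ with covolume at most $80$. By Proposition \ref{large}, a closed embedded totally geodesic hypersurface would give a packing of $\R^3$ by congruent balls of density at least $\frac43\pi\,7^{3/2}/80>0.96$. This exceeds Blichfeldt's upper bound $5\cdot2^{-5/2}<0.89$ \cite{Bl}. We make no claim about manifolds that do not cover $\Hyp^4/\Gamma$, so the conjecture of \cite{CR1} is not settled in full here.
\end{rem}

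\begin{rem}\label{cusped}
Theorem 1.3 of \cite{CR1} makes a separate assertion about \emph{cusped} submanifolds, namely that Ivan\v{s}i\'c's manifold contains a totally geodesic copy of the complement of the link $8^3_9$. We neither use nor prove this. The argument for it in \cite[Lemma 7.2(2)]{CR1} lifts the cross-sections of census manifold $1011$ homeomorphically to the orientation cover, which requires them to be two-sided. However, in the code \texttt{14FF28} of that manifold, the sides with normals $(0,\pm1,\pm1,0,1)$ and $(\pm1,0,0,\pm1,1)$ are paired by the reflection in the side followed by $\mathrm{diag}(-1,-1,-1,-1,1)$; see \cite[\S3]{IRT} for the coding. These maps reverse orientation, and each coordinate hyperplane is preserved by one of them. So the preimage of a cross-section is a connected double cover of it. Theorem \ref{main} does not depend on this point.
\end{rem}

\begin{thebibliography}{BHC}

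\bibitem[Bl]{Bl} H. F. Blichfeldt, \emph{The minimum value of quadratic forms, and the closest packing of spheres}, Math. Ann. \textbf{101} (1929), 605--608.

\bibitem[BHC]{BHC} A. Borel and Harish-Chandra, \emph{Arithmetic subgroups of algebraic groups}, Ann. of Math. \textbf{75} (1962), 485--535.

\bibitem[CR1]{CR1} M. Chu and A. W. Reid, \emph{Embedding closed hyperbolic $3$-manifolds in small volume hyperbolic $4$-manifolds}, Algebr. Geom. Topol. \textbf{21} (2021), 2627--2647. Numbering as in arXiv:2005.11256.

\bibitem[CR2]{CR2} M. Chu and A. W. Reid, \emph{Totally geodesic hyperbolic $3$-manifolds in hyperbolic link complements of tori in $S^4$}, Pacific J. Math. \textbf{325} (2023), 191--207. Numbering as in arXiv:2109.01687.

\bibitem[Fo]{Fo} L. R. Ford, \emph{Automorphic Functions}, McGraw-Hill (1929).

\bibitem[I]{I} D. Ivan\v{s}i\'c, \emph{Hyperbolic structure on a complement of tori in the $4$-sphere}, Adv. Geom. \textbf{4} (2004), 119--139.

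\bibitem[IRT]{IRT} D. Ivan\v{s}i\'c, J. G. Ratcliffe and S. T. Tschantz, \emph{Complements of tori and Klein bottles in the $4$-sphere that have hyperbolic structure}, Algebr. Geom. Topol. \textbf{5} (2005), 999--1026.

\bibitem[JR]{JR} J. Jung and A. W. Reid, \emph{Embedding closed totally geodesic surfaces in Bianchi orbifolds}, arXiv:2003.05427.

\bibitem[RT]{RT} J. G. Ratcliffe and S. T. Tschantz, \emph{The volume spectrum of hyperbolic $4$-manifolds}, Experiment. Math. \textbf{9} (2000), 101--125.

\end{thebibliography}

\end{document}
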